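\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\rs}[1]{_{\restriction #1}}
\newcommand{\ov}{\overline}

\begin{document}

\title{When hypomorphy up to complementation forces equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs $G$ and $G'$ on a set of $v$ vertices are \emph{$k$-hypomorphic up to complementation} if, on each set of $k$ vertices, the graph induced by $G'$ is isomorphic to the one induced by $G$ or by its complement $\ov G$. Dammak, Lopez, Pouzet and Si Kaddour described in part the set $\mathcal S$ of pairs $(v,k)$ for which this condition forces $G'=G$ or $G'=\ov G$. We determine $\mathcal S$ completely. For odd $v$, the answer depends on whether $v-2$ or $v-4$ is a sum of two squares, and the description those authors proposed is correct for every even $v$ and false for almost every odd $v$. Our proof also shows that every graph on $v\geq 7$ vertices, $v\equiv 3\pmod 4$, is $(v-2)$-reconstructible up to complementation. Finally, we determine the pairs $(v,k)$ for which the numbers of edges of the induced subgraphs, up to complementation, already force the same equality; this solves a second problem of the same authors.
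\end{abstract}

\section{Introduction}

According to Ulam's Reconstruction Conjecture \cite{Ul}, a finite graph with at least three vertices is determined up to isomorphism by the isomorphism types of its vertex-deleted subgraphs. Following a question of P.~Ille, Dammak, Lopez, Pouzet and Si Kaddour \cite{DLPS1} studied the variant in which a graph is not distinguished from its complement.

Let $G$ and $G'$ be graphs on a finite set $V$ of $v$ vertices. They are \emph{equal} (resp.\ \emph{isomorphic}) \emph{up to complementation} if $G'$ is equal (resp.\ isomorphic) to one of $G$ and $\ov G$. They have \emph{the same number of edges up to complementation} if $G'$ has as many edges as one of $G$ and $\ov G$. We call them \emph{$k$-hypomorphic up to complementation} if their restrictions to each $k$-element subset of $V$ are isomorphic up to complementation. If this last condition forces $G'$ to be isomorphic to $G$ up to complementation, then $G$ is \emph{$k$-reconstructible up to complementation}.

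Our first result concerns the numbers of edges alone. Let $k\geq 4$, $k\neq 7$. It is shown in \cite{DLPS1}, by Ramsey's theorem, that from some least order $c(k)$ on, two graphs with the same number of edges up to complementation on all $k$-element subsets are equal up to complementation. It is asked there whether $c(k)\leq k+4$. We prove that this is so, and that $c(k)=k+4$ unless $4$ divides $k$, in which case $c(k)=k+2$ (Theorem~\ref{edges}).

Our main result concerns the set $\mathcal S$ of pairs $(v,k)$ for which $k$-hypomorphy up to complementation, on $v$ vertices, implies equality up to complementation. All pairs with $v\leq 2$ belong to $\mathcal S$. For $v\geq 3$ put
\[
\vartheta(v):=v-3,\ v-4,\ v-2,\ v-3\qquad\text{according as}\qquad v\equiv 0,\ 1,\ 2,\ 3\pmod 4 .
\]
The main theorem of \cite{DLPS1} states that $4\leq k\leq\vartheta(v)$ is sufficient for $(v,k)\in\mathcal S$, that $4\leq k\leq v-2$ is necessary, and that $k\leq\vartheta(v)$ is necessary for infinitely many $v$ in each class modulo $4$. That paper ends by asking whether $k\leq \vartheta(v)$ is always necessary. The complete answer is as follows; $0$ counts as a square.

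\begin{theorem}\label{main}
Let $v\geq 3$.
\begin{enumerate}
\item If $v\equiv 0\pmod 4$, then $(v,k)\in\mathcal S$ iff $4\leq k\leq v-3$.
\item If $v\equiv 1\pmod 4$, then $(v,k)\in\mathcal S$ iff
\begin{enumerate}
\item $4\leq k\leq v-4$, or
\item $k=v-3$ and $v-4$ is not a sum of two squares.
\end{enumerate}
\item If $v\equiv 2\pmod 4$, then $(v,k)\in\mathcal S$ iff $4\leq k\leq v-2$.
\item If $v\equiv 3\pmod 4$, then $(v,k)\in\mathcal S$ iff
\begin{enumerate}
\item $4\leq k\leq v-3$, or
\item $k=v-2$ and $v-2$ is not a sum of two squares.
\end{enumerate}
\end{enumerate}
\end{theorem}

Item 3 is contained in \cite{DLPS1}. The first members of $\mathcal S$ with $k>\vartheta(v)$ are $(23,21)$ and $(25,22)$. Since the sums of two squares have density zero, such a member exists for almost every odd $v$.

In Section 3 we find, for odd $v\geq 7$, all pairs of graphs which are $(\vartheta(v)+1)$-hypomorphic up to complementation. Apart from the trivial pairs and one configuration on nine vertices, they all come from vertex-transitive self-complementary graphs. The orders of these graphs were determined by Muzychuk \cite{Mu}. In Section 4 we combine this with a construction for $k=v-2$, valid for all $v\geq 8$ with $v\equiv 0,1\pmod 4$, to obtain Theorem~\ref{main}.

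The closest later work deals with isomorphy in place of equality. In \cite{DLPS2}, the authors of \cite{DLPS1} proved that every graph is $k$-reconstructible up to complementation when $4\leq k\leq v-3$. They used the structure of pairs of graphs with the same homogeneous triples, which rests on a theorem of Pouzet, Si Kaddour and Trotignon \cite{PST}. Our treatment of $k=v-3$ has the same starting point. For $k=v-2$, reconstructibility was known when $v\equiv 2\pmod 4$, and the other classes are left open in \cite{PST}. We settle the class $v\equiv 3\pmod 4$ (Corollary~\ref{recon}).

Other counting conditions for equality up to complementation can be found in \cite{BDS,DLS}, and an extension to uniform hypergraphs in \cite{PS}.

\section{Preliminaries}

Graphs are finite and simple, and we keep the notation of \cite{DLPS1}. Thus $e(G)$ is the number of edges of $G$, $G\rs K$ is the graph induced on $K$, and $G_{-x}$ is obtained by deleting the vertex $x$. We write $xy$ for the pair $\{x,y\}$, and $G(x,y)$ is $1$ or $0$ according as $xy$ is an edge or not. An \emph{antimorphism} of $G$ is an isomorphism from $G$ onto $\ov G$; if there is one, $G$ is \emph{self-complementary}. The order $n$ of a self-complementary graph is $0$ or $1$ modulo $4$, since $\binom n2$ must be even.

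Whenever two graphs $G,G'$ on $V$ are given, $U$ denotes their \emph{Boolean sum}, whose edges are the pairs on which $G$ and $G'$ differ. The two graphs are equal up to complementation exactly when $U$ is empty or complete. Replacing $G'$ by $\ov{G'}$ changes $U$ into $\ov U$ and preserves every hypothesis stated up to complementation.

It will be convenient to count edges with signs. For distinct $x,y\in V$ and $L\subseteq V$, set
\[
s(x,y):=2G(x,y)-1,\qquad \delta(x):=\sum_{y\neq x}s(x,y),\qquad \sigma(L):=e(G\rs L)-e(\ov G\rs L).
\]
We call $s(x,y)$ the \emph{sign} of $xy$ and $\delta(x)$ the \emph{signed degree} of $x$. The same quantities for $G'$ are written $s',\delta',\sigma'$. As $\sigma(L)$ is the sum of the signs of the pairs in $L$, we have $2\sigma(V)=\sum_x\delta(x)$ and
\begin{equation}\label{delete}
\sigma(V\setminus T)=\sigma(V)-\sum_{x\in T}\delta(x)+\sigma(T)\qquad\text{for all } T\subseteq V.
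\end{equation}

As in \cite{DLPS1}, for $i\in\{0,1\}$ let $a^{(i)}(G)$ be the number of ways of choosing an edge of $G$ and an edge of $\ov G$ with exactly $i$ common vertices. Then $a^{(0)}(G)+a^{(1)}(G)=e(G)e(\ov G)$.

\begin{fact}\label{fact}
For $L\subseteq V$ the following properties are equivalent:
\begin{enumerate}[(i)]
\item $G\rs L$ and $G'\rs L$ have the same number of edges up to complementation;
\item $|\sigma(L)|=|\sigma'(L)|$;
\item $a^{(0)}+a^{(1)}$ takes the same value on $G\rs L$ and on $G'\rs L$.
\end{enumerate}
If they hold and $|L|\equiv 0$ or $1\pmod 4$, then $e(U\rs L)$ is even.
\end{fact}

Indeed, $\sigma(L)^2=\binom{|L|}2^2-4e(G\rs L)e(\ov G\rs L)$, and $e(U\rs L)\equiv e(G\rs L)+e(G'\rs L)\pmod 2$.

\subsection{Incidence matrices and known bounds}

We use the theorem of Gottlieb \cite{Go} and Kantor \cite{Ka} on the rank of inclusion matrices in the following form.

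\begin{theorem}\label{GK}
Let $t\leq\min(k,v-k)$ and let $f$ be a rational-valued function on the $t$-element subsets of $V$. If $\sum_{T\subseteq K}f(T)=0$ for every $k$-element subset $K$, then $f=0$.
\end{theorem}

The next result is derived in \cite[Section 2.1]{DLPS1} from Wilson's modular version \cite{Wi} of Theorem~\ref{GK}.

\begin{theorem}\label{parity}
Let $4\leq k\leq v-2$ and let $U$ be a graph on $v$ vertices in which every $k$-element subset induces an even number of edges.
\begin{enumerate}
\item If $k\equiv 0\pmod 4$, then $U$ is empty or complete.
\item If $k\equiv 1\pmod 4$, then $U$ or $\ov U$ is complete bipartite, one side being possibly empty.
\end{enumerate}
\end{theorem}

We also record the part of \cite[Theorem 1.1]{DLPS1} that we need.

\begin{theorem}\label{known}
Let $v\geq 3$. If $4\leq k\leq\vartheta(v)$, then $(v,k)\in\mathcal S$. If $(v,k)\in\mathcal S$, then $4\leq k\leq v-2$.
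\end{theorem}

\subsection{Conditions on the number of edges: the exact threshold}

\begin{theorem}\label{edges}
Let $v\geq 3$ and $k\geq 4$. The following properties are equivalent:
\begin{enumerate}[(i)]
\item any two graphs on the same $v$ vertices which have the same number of edges up to complementation on every $k$-element subset are equal up to complementation;
\item $k\equiv 0\pmod 4$ and $v\geq k+2$, or $k\neq 7$ and $v\geq k+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$. Let $G,G'$ satisfy the hypothesis in (i). If $k\equiv 0\pmod 4$, Fact~\ref{fact} and Theorem~\ref{parity} apply, as in \cite{DLPS1}. So let $k\geq 5$, $k\neq 7$ and $v\geq k+4$. For a graph $H$ on four vertices, set
\[
w(H):=(k-3)\,a^{(0)}(H)+a^{(1)}(H).
\]
In a $k$-element set $K$, two disjoint pairs lie in exactly one $4$-element subset, and two pairs with one common vertex lie in $k-3$ of them. Hence
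\[
\sum_{Q\subseteq K,\ |Q|=4}w(G\rs Q)=(k-3)\bigl(a^{(0)}(G\rs K)+a^{(1)}(G\rs K)\bigr).
\]
By Fact~\ref{fact} and Theorem~\ref{GK}, $w(G\rs Q)=w(G'\rs Q)$ for every $4$-element subset $Q$ of $V$. Up to isomorphism and complementation there are six graphs on four vertices:
\begin{center}
\begin{tabular}{l|c|c|c}
edges of $H$ & $a^{(0)}(H)$ & $a^{(1)}(H)$ & $w(H)$\\ \hline
none & 0 & 0 & $0$\\
one edge & 1 & 4 & $k+1$\\
two disjoint edges & 0 & 8 & $8$\\
two adjacent edges & 2 & 6 & $2k$\\
a path with three edges & 1 & 8 & $k+5$\\
a triangle & 3 & 6 & $3k-3$
\end{tabular}
\end{center}

If $k\neq 5$, the six values of $w$ are distinct. Then $G$ and $G'$ are $4$-hypomorphic up to complementation, and we conclude by the case $k=4$.

If $k=5$, the only coincidence is $2k=k+5$. By Fact~\ref{fact} and Theorem~\ref{parity}, we may assume that $U$ is complete bipartite with sides $X,Y$, where $|Y|\geq 5$ because $v\geq 9$. Suppose that there is some $x\in X$. Let $Q$ consist of $x$ and of three vertices $y\in Y$ with the same value of $G(x,y)$. Since $e(U\rs Q)=3$ is odd, $G\rs Q$ and $G'\rs Q$ are not isomorphic up to complementation. By the table, one of them is a path with three edges. But $x$ has degree $0$ or $3$ in both. Hence $X=\emptyset$ and $G'=G$.

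\smallskip
$(i)\Rightarrow(ii)$. A graph which is neither empty nor complete has three vertices inducing a graph which is neither empty nor complete. So a counterexample to (i) on $n$ vertices restricts to one on $v$ vertices whenever $3\leq v\leq n$, and the following constructions suffice. Those of Case 1 are from \cite{DLPS1}.

\smallskip\noindent
{\bf Case 1.} $k=7$ and $n\geq 7$ is arbitrary, or $k\equiv 0\pmod 4$ and $n=k+1$. For $k=7$, let $G$ be a clique together with two isolated vertices, and let $G'$ be obtained by joining these two vertices. On a $7$-element set, $G$ and $G'$ coincide or have $10$ and $11$ edges, and $10+11=\binom72$. For $n=k+1$, take two distinct Hamiltonian cycles with a common edge.

\smallskip\noindent
{\bf Case 2.} $k\equiv 2$ or $3\pmod 4$ and $n=k+3$. There is a graph $J$ on $k$ vertices, with a vertex $u$, such that
\[
e(J_{-z})=\frac{(k-2)(k+1)}4\qquad\text{for every vertex } z\neq u .
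\]
If $k\equiv 3\pmod 4$, take a regular graph of degree $(k+1)/2$. If $k\equiv 2\pmod 4$, join $u$ to all vertices of a regular graph of degree $(k-2)/2$ on $k-1$ vertices. Both degrees are even, so circulant graphs will do.

Replace $u$ by two non-adjacent vertices $x_1,x_2$, each having the neighbours of $u$, and add two isolated vertices $y_1,y_2$. Obtain $G$ by adding the edges $x_1y_1,x_2y_2$, and $G'$ by adding $x_1y_2,x_2y_1$ instead. Each of the transpositions $(x_1\,x_2)$ and $(y_1\,y_2)$ maps $G$ onto $G'$. If a $3$-element set $T$ is preserved by one of them, the restrictions to $V\setminus T$ are isomorphic. Otherwise $T=\{x_i,y_j,z\}$ with $z$ a vertex of $J_{-u}$. The two restrictions then have $2e(J_{-z})+1=\binom k2$ edges in total, as required.

\smallskip\noindent
{\bf Case 3.} $k\equiv 1\pmod 4$ and $n=k+3$. Split $V$ into four parts $X_1,X_2,Y_1,Y_2$ of equal size. On $X:=X_1\cup X_2$, both graphs consist of the cliques $X_1,X_2$ and a perfect matching between them. On $Y:=Y_1\cup Y_2$, both are the complement of such a graph built on $Y_1,Y_2$. A vertex of $X_i$ and a vertex of $Y_j$ are adjacent in $G$ iff $i=j$, and in $G'$ iff $i\neq j$.

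We have $\delta=\delta'=1$ on $X$, $\delta=\delta'=-1$ on $Y$, and $\sigma(V)=\sigma'(V)=0$. Let $|T|=3$. If $\sigma(T)=\sigma'(T)$, then $\sigma(V\setminus T)=\sigma'(V\setminus T)$ by \eqref{delete}. Otherwise $T=\{p,q,r\}$ meets both $X$ and $Y$, and $p,q$ lie in the same one of the four parts. Then $\delta(p)+\delta(q)+\delta(r)=s(p,q)=s'(p,q)$, so \eqref{delete} gives $\sigma(V\setminus T)=2s(p,r)=-\sigma'(V\setminus T)$. We conclude by Fact~\ref{fact}.
\end{proof}

\section{New members of $\mathcal S$}

The members of $\mathcal S$ with $k>\vartheta(v)$ will come from Theorem~\ref{structure} below, which involves three kinds of pairs $(G,G')$. Let $P$ be a graph on a set $Y$.

\begin{itemize}
\item $(G,G')$ is a \emph{$2$-extension of $P$} if $V$ consists of $Y$ and two more vertices $x_1,x_2$, and the following holds. Both graphs induce $P$ on $Y$, and they agree on $x_1x_2$. In $G$, $x_1$ is joined to all vertices of $Y$ and $x_2$ to none. In $G'$, $x_2$ is joined to all of them and $x_1$ to none.

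\item $(G,G')$ is a \emph{$4$-extension of $P$} if $V$ consists of $Y$ and four more vertices $x_1,x_2,y_1,y_2$, and the following holds. Both graphs induce $P$ on $Y$, and they agree on $x_1x_2$ and on $y_1y_2$. In both, $x_1,x_2$ are joined to all vertices of $Y$ and $y_1,y_2$ to none. The pair $x_iy_j$ is an edge of $G$ iff $i=j$, and an edge of $G'$ iff $i\neq j$.

\item $(G,G')$ is an \emph{affine pair} if $V$ can be identified with the affine plane $\mathbb F_3^2$ so that, for three distinct directions $D_0,D_1,D_2$, the edges of $G$ are the pairs of direction $D_0$ or $D_1$, and the edges of $G'$ are the pairs of direction $D_0$ or $D_2$.
\end{itemize}

The first two kinds are essentially the examples of \cite[Section 4]{DLPS1}. We show that, with one exception, there are no others.

\begin{theorem}\label{structure}
Let $v\geq 7$ be odd and $k:=\vartheta(v)+1$. Let $G,G'$ be graphs on the same $v$ vertices which are not equal up to complementation. The following properties are equivalent:
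\begin{enumerate}[(i)]
\item $G$ and $G'$ are $k$-hypomorphic up to complementation;
\item after replacing $G'$ by $\ov{G'}$ if necessary, one of the following holds:
\begin{enumerate}[(a)]
\item $v\equiv 3\pmod 4$ and $(G,G')$ is a $2$-extension of a vertex-transitive self-complementary graph;
\item $v\equiv 1\pmod 4$ and $(G,G')$ is a $4$-extension of a vertex-transitive self-complementary graph;
\item $v=9$ and $(G,G')$ is an affine pair.
\end{enumerate}
\end{enumerate}
\end{theorem}

The two graphs of a $2$-extension are exchanged by the transposition $(x_1\,x_2)$. Hence:

\begin{corollary}\label{recon}
If $v\geq 7$ and $v\equiv 3\pmod 4$, every graph on $v$ vertices is $(v-2)$-reconstructible up to complementation.
\end{corollary}

\subsection{Ingredients}

A \emph{triple} is a $3$-element subset of $V$. It is \emph{homogeneous} in $G$ if it is a clique or an independent set. Let $h(T)$ be $1$ if the triple $T$ is homogeneous in $G$ and $0$ otherwise. Define $h'$ similarly for $G'$, and put $\Delta:=h-h'$.

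\begin{lemma}\label{triple}
If $T$ is homogeneous in $U$, then $\Delta(T)=0$. If $T=\{x,y,z\}$ and $U(x,z)=U(y,z)\neq U(x,y)$, then
\[
2\Delta(T)=s(x,y)\bigl(s(x,z)+s(y,z)\bigr).
\]
\end{lemma}

\begin{proof}
We have $4h(T)=1+s(x,y)s(x,z)+s(x,y)s(y,z)+s(x,z)s(y,z)$. The same formula holds for $h'$ and $s'$, and $s'$ is obtained from $s$ by changing the signs of the edges of $U$.
\end{proof}

The next lemma is a Kelly-type count; its first item is in \cite[Section 3.1]{DLPS1}.

\begin{lemma}\label{count}
Let $G,G'$ be $k$-hypomorphic up to complementation, with $4\leq k\leq v$.
\begin{enumerate}
\item If $L\subseteq V$ and $|L|\geq k$, then $|\sigma(L)|=|\sigma'(L)|$.
\item If $R\subseteq V$ and $|R|\leq v-k$, then the sum of $\Delta(T)$ over the triples $T\supseteq R$ is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l:=|L|\geq k$. Double counting gives, for $i\in\{0,1\}$,
\[
\binom{l-4+i}{k-4+i}a^{(i)}(G\rs L)=\sum_{K\subseteq L,\ |K|=k}a^{(i)}(G\rs K).
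\]
As $a^{(i)}$ is invariant under isomorphism and complementation, $a^{(i)}(G\rs L)=a^{(i)}(G'\rs L)$. Item 1 follows by Fact~\ref{fact}. The same count for homogeneous triples gives $\sum_{T\subseteq L}\Delta(T)=0$. By inclusion--exclusion,
\[
\sum_{T\supseteq R}\Delta(T)=\sum_{A\subseteq R}(-1)^{|A|}\sum_{T\subseteq V\setminus A}\Delta(T)=0.\qedhere
\]
\end{proof}

Let $P_9$ be the Paley graph on nine vertices, that is, the graph on $\mathbb F_3^2$ whose edges are the horizontal and the vertical pairs. The following is part of \cite[Theorem 1.2]{PST}.

\begin{theorem}\label{PST}
If $G$ and $G'$ have the same homogeneous triples, then either $U$ is isomorphic to an induced subgraph of $P_9$, or in one of $U$, $\ov U$ every connected component is a cycle of even length or a path (possibly a single vertex).
\end{theorem}

Our last ingredient is from \cite[Section 4]{DLPS1}. We include a short proof.

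\begin{lemma}\label{vtsc}
A graph $P$ with at least three vertices is vertex-transitive and self-complementary iff $P_{-x}$ is self-complementary for every vertex $x$.
\end{lemma}

\begin{proof}
If $P$ is vertex-transitive and self-complementary, an antimorphism composed with a suitable automorphism fixes $x$, and so restricts to an antimorphism of $P_{-x}$.

Conversely, let every $P_{-x}$ be self-complementary, and use the notation $V,s,\delta,\sigma$ for $P$. By \eqref{delete}, $\delta(x)=\sigma(V)$ for every $x$. Summing gives $2\sigma(V)=|V|\sigma(V)$, so $\delta=0$. The signed degree of $z$ in $P_{-x}$ is therefore $-s(x,z)$. An antimorphism of $P_{-x}$ changes signed degrees into their opposites, so it extends to an antimorphism of $P$ fixing $x$.

The antimorphisms of $P$ permute the orbits of $\mathrm{Aut}(P)$. They all do so in the same way, since they form a coset of this group. As each vertex is fixed by one of them, they preserve each orbit. So each orbit induces a regular self-complementary graph, and has odd size. Moreover, exactly half of the pairs between two distinct orbits would be edges, which is impossible as the number of these pairs is odd. Hence there is only one orbit.
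\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Recall that $k=v-2$ if $v\equiv 3\pmod 4$, and $k=v-3$ if $v\equiv 1\pmod 4$.

\medskip\noindent
$(ii)\Rightarrow(i)$. Let $|T|=v-k$ and $K:=V\setminus T$. In cases (a) and (b), let $P$ be the graph which is extended.

In case (a), $G\rs K\simeq G'\rs K$ if $T$ is preserved by $(x_1\,x_2)$. Otherwise $T=\{x_i,z\}$ with $z\in Y$. By Lemma~\ref{vtsc}, $P_{-z}$ has an antimorphism. Extended by fixing $x_{3-i}$, it maps $G\rs K$ onto $\ov{G'}\rs K$.

In case (b), $G\rs K\simeq G'\rs K$ if $T$ is preserved by $(x_1\,x_2)$ or by $(y_1\,y_2)$. Otherwise $T=\{x_i,y_j,z\}$ with $z\in Y$. An antimorphism of $P_{-z}$, extended by exchanging $x_{3-i}$ and $y_{3-j}$, maps $G\rs K$ onto $\ov{G'}\rs K$.

In case (c), the triple $T$ is preserved by an affine bijection which fixes one of the four directions and permutes the other three cyclically. If $T$ is a line, take a non-trivial shear with axis $T$. If not, take the affine map which permutes the points of $T$ cyclically. Such a map permutes cyclically the three partitions of the directions into two pairs. So one of its powers maps $G$ onto $G'$ or $\ov{G'}$, and it preserves $K$.

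\medskip\noindent
$(i)\Rightarrow(ii)$. We treat the two classes modulo $4$ separately.

\medskip\noindent
{\bf Case 1.} $v\equiv 3\pmod 4$ and $k=v-2$.

Since $k\equiv 1\pmod 4$, Fact~\ref{fact} and Theorem~\ref{parity} allow us to assume that $U$ is complete bipartite. Both sides are non-empty because $G\neq G'$. Let $X$ be the side of even size and $Y$ the side of odd size. For $u\in V$, let $\beta(u)$ be the sum of $s(u,z)$ over the vertices $z$ on the side opposite to $u$.

\begin{claim}
$|X|=2$, and $\beta(y)=0$ for all $y\in Y$.
\end{claim}

\begin{proof}
Let $u,u'$ be distinct vertices on the same side. Lemma~\ref{count} with $R=\{u,u'\}$ and Lemma~\ref{triple} give $s(u,u')(\beta(u)+\beta(u'))=0$, that is, $\beta(u)=-\beta(u')$. So $\beta$ vanishes on any side with at least three vertices. On $X$ the values of $\beta$ are odd, because $|Y|$ is odd. Hence $|X|=2$. Then $|Y|\geq 5$, and $\beta$ vanishes on $Y$.
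\end{proof}

Write $X=\{x_1,x_2\}$, and put $\varepsilon(y):=s(x_1,y)=-s(x_2,y)$ for $y\in Y$.

\begin{claim}
The function $\varepsilon$ is constant.
\end{claim}

\begin{proof}
Let $y\in Y$, and apply Lemma~\ref{count} with $R=\{x_1,y\}$. By Lemma~\ref{triple}, the triple $\{x_1,x_2,y\}$ contributes $0$, and we obtain
\[
\sum_{z\in Y\setminus\{y\}}s(y,z)\bigl(\varepsilon(y)+\varepsilon(z)\bigr)=0.
\]
Thus the signs $s(y,z)$ with $z\neq y$ and $\varepsilon(z)=\varepsilon(y)$ have sum $0$, so their number is even. Each value of $\varepsilon$ is therefore taken an odd number of times. Since $|Y|$ is odd, only one value is taken.
\end{proof}

After exchanging the names of $x_1$ and $x_2$ if necessary, $\varepsilon=1$, and $(G,G')$ is a $2$-extension of $P:=G\rs Y$. Let $z\in Y$ and $K:=V\setminus\{x_2,z\}$. Then $G\rs K$ has more edges than $G'\rs K$, so $G\rs K\simeq\ov{G'}\rs K$. These two graphs are obtained from $P_{-z}$ and $\ov P_{-z}$ by adding a vertex adjacent to all others. In any graph, two such vertices are exchanged by an automorphism, so $P_{-z}\simeq\ov P_{-z}$. By Lemma~\ref{vtsc}, (a) holds.

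\medskip\noindent
{\bf Case 2.} $v\equiv 1\pmod 4$ and $k=v-3$.

Here $v\geq 9$. Lemma~\ref{count} with $|R|=3$ shows that $\Delta=0$. So Theorem~\ref{PST} applies, and Lemma~\ref{triple} gives the following rule, which also appears in \cite{PST}: for distinct $x,y,z$,
\begin{equation}\label{rule}
U(x,z)=U(y,z)\neq U(x,y)\ \Longrightarrow\ s(x,z)=-s(y,z).
\end{equation}

Suppose first that $U\simeq P_9$, and identify these two graphs. By \eqref{rule}, the two horizontal pairs through a vertex $z$ have a common sign $\eta(z)$, and the two vertical pairs through $z$ have sign $-\eta(z)$. The function $\eta$ is constant on rows and on columns, hence constant. So $G$ contains all pairs of one of these two directions and no pair of the other. The same argument applies to the two directions which make up $\ov U$. Thus (c) holds.

From now on we may assume that the components of $U$ are even cycles and paths. By Lemma~\ref{count} and Fact~\ref{fact}, $e(U)$ and all the numbers $e(U_{-x})$ are even. So all degrees in $U$ are even, and $U$ consists of even cycles and isolated vertices. There is at least one cycle, since $G\neq G'$. As $U$ has no triangle, \eqref{rule} shows that \emph{the signs alternate along each cycle of $U$}. In particular $\delta=\delta'$ and $\sigma(V)=\sigma'(V)$.

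Call a vertex $z$ \emph{remote} from an edge $xy$ of $U$ if $z\notin\{x,y\}$ and $U(x,z)=U(y,z)=0$.

\begin{claim}\label{remote}
Let $z$ be remote from the edge $xy$ of $U$, and let $K:=V\setminus\{x,y,z\}$. Then $s(x,z)=-s(y,z)$, $\delta(z)=0$, and $G\rs K\simeq\ov{G'}\rs K$.
\end{claim}

\begin{proof}
The first assertion is \eqref{rule}. Let $T$ be $\{x,y\}$ or $\{x,y,z\}$, and put $\gamma(T):=\sigma(V)-\sum_{u\in T}\delta(u)$. In both cases $\sigma(T)=s(x,y)=-\sigma'(T)$. By \eqref{delete},
\[
\sigma(V\setminus T)=\gamma(T)+s(x,y),\qquad \sigma'(V\setminus T)=\gamma(T)-s(x,y).
\]
These two numbers have the same absolute value by Lemma~\ref{count}, so $\gamma(T)=0$. Comparing the two choices of $T$ gives $\delta(z)=0$. Finally $\sigma(K)\neq\sigma'(K)$, so $G\rs K\not\simeq G'\rs K$, and the last assertion follows from (i).
\end{proof}

\begin{claim}
Every cycle of $U$ has length $4$.
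\end{claim}

\begin{proof}
Let $x',x,y,y'$ be consecutive vertices of a cycle of length at least $6$. Each vertex of this cycle is remote from one of its edges, so $\delta(x)=\delta(y)=0$. Every vertex outside $\{x',x,y,y'\}$ is remote from $xy$, so it contributes $0$ to $\delta(x)+\delta(y)$. Since the signs alternate along the cycle, what is left is
\[
0=\delta(x)+\delta(y)=s(x,y')+s(x',y).
\]
But $y'$ is remote from $xx'$, and $x'$ is remote from $yy'$. So both terms on the right are equal to $-s(x',y')$, a contradiction.
\end{proof}

Fix a cycle $x_1y_1x_2y_2$ of $U$, labelled so that $x_iy_j$ is an edge of $G$ iff $i=j$. Let $Y$ be the set of the other $v-4$ vertices. Each of them is remote from all edges of this cycle. By Claim~\ref{remote}, $\delta=\delta'=0$ on $Y$, and $Y$ splits into two sets $Y^+,Y^-$ as follows. In both $G$ and $G'$, the vertices of $Y^+$ are adjacent to $x_1,x_2$ and not to $y_1,y_2$, while those of $Y^-$ are adjacent to $y_1,y_2$ and not to $x_1,x_2$.

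Since $x_1$ is remote from every edge of $U\rs Y$, such an edge joins $Y^+$ to $Y^-$. Hence
\begin{equation}\label{agree}
G\rs{Y^+}=G'\rs{Y^+}\qquad\text{and}\qquad G\rs{Y^-}=G'\rs{Y^-}.
\end{equation}
Note that exchanging the names of $x_i$ and $y_i$, for $i=1,2$, exchanges $Y^+$ and $Y^-$.

\begin{claim}\label{halves}
Let $z\in Y$ and $Z^{\pm}:=Y^{\pm}\setminus\{z\}$. If $|Z^+|\neq|Z^-|$, then $G\rs{Z^+}$ and $G\rs{Z^-}$ are self-complementary.
\end{claim}

\begin{proof}
The number $d:=|Z^+|-|Z^-|$ is even, since $|Z^+|+|Z^-|=v-5$. By symmetry we may assume $d\geq 2$. Let $K:=V\setminus\{x_2,y_2,z\}$ and $H:=\ov{G'}\rs K$. Claim~\ref{remote} provides an isomorphism $f$ from $G\rs K$ onto $H$. The pair $x_1y_1$ is an edge of both graphs, and the signed degrees are as follows:
\[
\begin{array}{c|ccc}
 & x_1 & y_1 & u\in Z^+\cup Z^-\\ \hline
G\rs K & 1+d & 1-d & -s(u,z)\\
H & 1-d & 1+d & s'(u,z)
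\end{array}
\]
As $1+d\geq 3$, we must have $f(x_1)=y_1$.

The set of non-neighbours of $x_1$ in $G\rs K$ is $Z^-$, and so is the set of non-neighbours of $y_1$ in $H$. Hence $G\rs{Z^-}\simeq H\rs{Z^-}$. The neighbours of $x_1$ in $G\rs K$ induce $G\rs{Z^+}$ together with the isolated vertex $y_1$. The neighbours of $y_1$ in $H$ induce $H\rs{Z^+}$ together with the isolated vertex $x_1$. Hence $G\rs{Z^+}\simeq H\rs{Z^+}$. By \eqref{agree}, $H\rs{Z^\pm}=\ov G\rs{Z^\pm}$.
\end{proof}

Suppose that $Y^+$ and $Y^-$ are both non-empty. Since $|Y|$ is odd, one of them has even size; choose $z$ in that one. Then $|Z^+|$ and $|Z^-|$ are odd, and their sum $v-5$ is divisible by $4$. So one of them is $1$ and the other is $3$ modulo $4$. Claim~\ref{halves} now yields a self-complementary graph of order $3$ modulo $4$, which does not exist.

We may therefore assume that $Y=Y^+$. By \eqref{agree}, $(G,G')$ is a $4$-extension of $P:=G\rs Y$. By Claim~\ref{halves}, $P_{-z}$ is self-complementary for every $z\in Y$. Lemma~\ref{vtsc} gives (b), and the proof of Theorem~\ref{structure} is complete. \qed

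\section{Further constraints on $\mathcal S$}

For $v\equiv 0,1\pmod 4$ and $k=v-2$, the examples of \cite{DLPS1} need a vertex-transitive self-complementary graph, and so exist only for some orders. The following ones have no such restriction.

\begin{proposition}\label{module}
If $v\geq 8$ and $v\equiv 0$ or $1\pmod 4$, then $(v,v-2)\notin\mathcal S$.
\end{proposition}

\begin{proof}
Write $v=4n+r$ with $n\geq 1$ and $r\in\{4,5\}$. Let $C,C'$ be two distinct cycles of length $r$ on the same $r$-element set $M$. They are isomorphic, and they remain so after the deletion of any one vertex. After the deletion of two vertices they are isomorphic up to complementation. This is trivial for $r=4$, and for $r=5$ it holds because any three vertices of a pentagon induce one or two edges.

For $i\in\mathbb Z/4\mathbb Z$ let $W_i:=\{i\}\times\{1,\dots,n\}$. Let $W$ be the union of these sets, taken disjoint from $M$. Define a graph $F$ on $W$ whose edges are the pairs inside $N:=W_0\cup W_2$, the pairs between $W_0$ and $W_1$, and the pairs between $W_2$ and $W_3$. The map $\rho(i,j):=(i+1,j)$ is an antimorphism of $F$, and it exchanges $N$ and $W\setminus N$.

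On $V:=M\cup W$, let $G$ consist of $C$, $F$ and all pairs between $M$ and $N$. Define $G'$ in the same way with $C'$ in place of $C$. These graphs differ on $M$ and agree on $W$, so they are not equal up to complementation.

Let $|T|=2$ and $K:=V\setminus T$. If there is an isomorphism from $C\rs{M\setminus T}$ onto $C'\rs{M\setminus T}$, extending it by the identity on $W\setminus T$ gives $G\rs K\simeq G'\rs K$. If there is none, then $T\subseteq M$ and there is an isomorphism from $C\rs{M\setminus T}$ onto $\ov{C'}\rs{M\setminus T}$. Extending it by $\rho$ gives $G\rs K\simeq\ov{G'}\rs K$.
\end{proof}

The arithmetic condition in Theorem~\ref{main} comes from the following result. Sufficiency is obtained from Paley graphs and lexicographic products (see Rao \cite{Rao}); necessity is due to Muzychuk \cite{Mu}.

\begin{theorem}\label{muz}
There is a vertex-transitive self-complementary graph of order $m$ iff, for every prime $p$, the largest power of $p$ dividing $m$ is congruent to $1$ modulo $4$.
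\end{theorem}

For odd $m$, this condition says that every prime $p\equiv 3\pmod 4$ has even exponent in $m$. By the two-square theorem, this holds iff $m$ is a sum of two squares.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{known}, only the pairs with $k\geq 4$ and $\vartheta(v)<k\leq v-2$ have to be decided. There are none for $v\leq 6$ or for $v\equiv 2\pmod 4$; note that items 2(b) and 4(b) are void for $v=5$ and $v=3$. Proposition~\ref{module} excludes $k=v-2$ for $v\equiv 0,1\pmod 4$.

In the remaining pairs, $v\geq 7$ is odd and $k=\vartheta(v)+1$. Put $m:=v-2$ if $v\equiv 3\pmod 4$, and $m:=v-4$ if $v\equiv 1\pmod 4$; thus $m\geq 5$.

If $m$ is a sum of two squares, Theorem~\ref{muz} gives a vertex-transitive self-complementary graph of order $m$. The two graphs of a $(v-m)$-extension of it are not equal up to complementation, so $(v,k)\notin\mathcal S$ by Theorem~\ref{structure}.

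If $m$ is not a sum of two squares, there is no such graph of order $m$, and $v\neq 9$. So none of (a), (b), (c) in Theorem~\ref{structure} can hold, and $(v,k)\in\mathcal S$.
\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{edges} leave no case open for equality up to complementation. The situation is different for the larger set $\mathcal R$ of pairs $(v,k)$ such that every graph on $v$ vertices is $k$-reconstructible up to complementation.

By \cite{DLPS1,DLPS2} and Corollary~\ref{recon}, $\mathcal R$ contains the pairs with $4\leq k\leq v-3$, and the pairs with $4\leq k=v-2$ and $v\equiv 2,3\pmod 4$. A positive answer for $k=v-1$ would imply Ulam's conjecture (see \cite{PST}). For $k=v-2$, we have not been able to decide the two other classes. The graphs of Proposition~\ref{module} are isomorphic, so they do not settle the question.

\begin{problem}
Let $v\geq 8$ and $v\equiv 0$ or $1\pmod 4$. Does $(v,v-2)$ belong to $\mathcal R$?
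\end{problem}

\end{document}
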